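# Logarithmic slowing down of fully frustrated Ising models at $T=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first passage time $t_r$ to the ground state for the antiferromagnetic triangular Ising model and the Villain model on an $L\times L$ torus, at zero temperature and zero field. Simulations indicate a time scale $L^2\ln L$, and we prove lower bounds of this order. After a quench from a disordered state, Glauber dynamics reaches a ground state with probability one, and the time constant of the exponential tail of $t_r$ satisfies $\tau(L)\ge cL^2\ln L$. For a random initial state with a fixed number of macroscopically separated defects, the median and the mean of $t_r$ obey the same bound. At low positive temperature a factor $\ln L$ multiplies the Arrhenius lower bound on the relaxation time. These bounds hold for every local dynamics with detailed balance.

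## I. Introduction

In a system quenched to its critical point, the size of the correlated regions usually grows as $t^{1/z}$. Topological defects can modify this law. In the two-dimensional $XY$ model a moving vortex drags its far field along, and continuum theory gives it a friction that grows as the logarithm of the distance to the next vortex [1]. The time needed to order a region of size $L$ is then expected to be $L^2\ln L$ [2].

Two standard discrete models with vortex-like defects are the antiferromagnetic triangular Ising model (ATIM) [3] and the fully frustrated Ising model (FFIM) of Villain [4]. Both are critical at $T=0$, where their ground states correspond to dimer coverings.

Their nonequilibrium dynamics has been studied mainly by simulation. Moore *et al.* [5] proposed $XY$-type behaviour for the ATIM, whereas Kim *et al.* [6] found a power law with $z\simeq2.33$. Walter and Chatelain observed logarithmic corrections at $T=0$ and at $T>0$ [7]. Karsai, Anglès d'Auriac and Iglói [8] introduced the time $t_r$ at which a finite sample first reaches the ground-state energy. Their data for $L\le768$ are best fitted by $\langle t_r\rangle\sim L^2\ln(L/L_0)$, and show an exponential tail whose time constant $\tau(L)$ is proportional to the mean. They expected the same for any dynamics that flips a bounded number of spins at a time.

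The analytical results known to us do not detect the logarithm. Henley [9] obtained a lower bound of order $L^2$ for the relaxation time within the ground states, and $z\ge2$ has since been proved for broad classes of local reversible dynamics [10]. For rhombus tilings of certain planar domains, which contain no defects, the mixing time is $L^{2+o(1)}$ [11].

In this paper we prove lower bounds that contain the logarithm, for both lattice models and for all local dynamics. The physical mechanism is the vortex friction of Ref. [1]. To make it rigorous we add a corrector to the position of each defect, as in the theory of tagged particles [12], and use the result in a variational principle. The static estimates rest on the determinant methods of Kasteleyn and Kenyon [13,14]. On the honeycomb lattice our defects are the triangular holes of side two whose Coulomb interaction and mean field were found by Ciucu [15]. We also need the fluctuations of that field, on a torus, and derive the estimates below.

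Section II defines the models and the dynamics. Section III states the bounds and deduces them from four static estimates, which are proved in Sec. IV. Section V discusses what remains open.

## II. Models

The Hamiltonian is
$$
\frac{\mathcal H}{k_BT}=-\sum_{\langle i,j\rangle}K_{ij}\sigma_i\sigma_j,\qquad |K_{ij}|=K .
$$
In the ATIM the lattice is triangular and all couplings are negative. In the FFIM it is square, and the negative couplings are those along every second vertical line. There are $L\times L$ sites with periodic boundary conditions. We take $L$ to be a large multiple of 12, as are all sizes from 48 upwards in Ref. [8].

The dual lattice has degree $p=3$ (ATIM) or $p=4$ (FFIM). We draw it in the complex plane with edges of unit length, and colour its two sublattices black and white. Let $M(\sigma)$ be the set of dual edges that cross unsatisfied bonds. Since every plaquette is frustrated, each dual vertex meets one or three edges of $M$. In the second case it is a *defect*.

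Counting the edges of $M$ from each sublattice shows that there are equally many black and white defects. Let $\Omega_n$ be the set of states with $n$ of each colour. Their reduced energy lies $4Kn$ above the minimum. We write $D(\sigma)$ for the smallest distance between two defects, and
$$
\Omega_{n,r}=\{\sigma\in\Omega_n:\ D(\sigma)\ge r\}.
$$

Choose two closed straight lines of the spin lattice, one in each periodic direction, and call them the *cuts*. The couplings fix the parity of the number of edges of $M$ crossing each cut. Conversely, an edge set with odd degrees and these parities comes from exactly two states, $\pm\sigma$.

The flux through a cut is the number of crossing edges, counted with a sign according to the side of their black end. We denote the flux through the horizontal cut by $\Phi$. Kenyon, Sun and Wilson [16] proved, for a class of bipartite lattices including ours, that the two fluxes of a uniformly random dimer covering of a large torus of fixed shape are asymptotically distributed as a nondegenerate discrete Gaussian on $\mathbb Z^2$. If $Z$ is the total number of dimer coverings, it follows that
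$$
|\Omega_0|\ge cZ. \tag{1}
$$
It also follows that for some $\Phi_0$, each of the events $\Phi=\Phi_0$ and $\Phi\ne\Phi_0$ contains a fraction at least $c$ of $\Omega_0$.

Time is continuous. A dynamics is *local* if its rates satisfy $\Gamma(\sigma,\sigma')\le1$ and each move flips a set of spins of diameter at most a fixed $\rho_0$. We assume detailed balance. At $T=0$ this means that the energy never increases and that $\Gamma$ is symmetric between states of equal energy. In Glauber dynamics at $T=0$, a single spin flips at rate $1$ if this lowers the energy, and at rate $1/2$ if the energy is unchanged.

The positive constants $c,C,\varepsilon,r_0,L_0$ may depend on $\rho_0$ and $n$, but not on $L,r,t$ or $K$.

## III. Relaxation time in finite systems

We prove three bounds, each for both models and for every local dynamics.

**Quench from a disordered state.** Start from independent random spins at $T=0$, and define $1/\tau(L)=-\lim_{t\to\infty}t^{-1}\ln \mathrm{Prob}(t_r>t)$. Then
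$$
\tau(L)\ge cL^2\ln L . \tag{2}
$$
For Glauber dynamics both $\tau(L)$ and $\langle t_r\rangle$ are finite.

**Separated defects.** Fix $n\ge1$, let $r_0\le r\le\varepsilon L$, and start at $T=0$ from the uniform distribution on $\Omega_{n,r}$. Then for all $t>0$,
$$
\mathrm{Prob}(t_r\le t)\le C\Big(\frac Lr\Big)^{4n-4}\frac{t}{r^2\ln r}. \tag{3}
$$
Thus a single pair typically survives for a time at least of order $r^2\ln r$. For any fixed $n$ and $r=\varepsilon L$, the median and the mean of $t_r$ are at least $cL^2\ln L$.

**Positive temperature.** For $L_0\le L\le e^{K/3}$, the inverse spectral gap satisfies
$$
t_{\rm rel}(L,K)\ge c\,e^{4K}\ln L . \tag{4}
$$

### A. Absence of metastable states

Let $q=6$ or $4$ be the coordination number of the spin lattice, and $m_i(\sigma)$ the number of unsatisfied bonds at site $i$. Glauber dynamics can flip spin $i$ whenever $m_i\ge q/2$.

Both models have a ground state $\sigma^*$ with $m_i=q/2-1$ at every site. In the ATIM it consists of rows that are alternately up and down. In the FFIM its unsatisfied bonds join $(j,k)$ to $(j+1,k)$ for even $j+k$. This pattern has the required parities because 4 divides $L$.

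For $\sigma\in\Omega_n$, let $I$ be the set of sites where $\sigma$ differs from $\sigma^*$. A bond has different status in the two states exactly when one of its ends lies in $I$ and the other does not. Therefore
$$
\sum_{i\in I}\big[m_i(\sigma)-m_i(\sigma^*)\big]=|M(\sigma)|-|M(\sigma^*)|=2n .
$$
If $n>0$, some $i\in I$ has $m_i(\sigma)\ge q/2$, and flipping it makes $I$ smaller. Hence every state is joined to a ground state by at most $L^2$ allowed flips. The state space is finite, so $t_r$ has an exponential tail and a finite mean.

### B. Corrected position of a defect

The position of a defect changes by $O(1)$ at every hop, so a trial function of the bare positions gives only the time scale $r^2$. We use instead a position that is read from the surrounding field and averaged over about $\ln r$ length scales.

Put $R=r^{1/4}$, and let $\rho_1$ be a constant much larger than $\rho_0$. Choose a smooth function $0\le\varphi\le1$ that vanishes outside $[\rho_1,R]$, equals one on $[2\rho_1,R/2]$, and satisfies $|\varphi^{(j)}(\rho)|\le C\rho^{-j}$ for $j=1,2$. Set
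$$
\omega(z)=\varphi(|z|)\frac{z^2}{|z|^2},\qquad
\ell=2\int\varphi(\rho)\frac{d\rho}{\rho}=\tfrac12\ln r+O(1).
$$
For a dual vertex $b$, let $J_b(\sigma)$ be the sum of the unit vectors pointing from $b$ along its edges in $M(\sigma)$. Define
$$
\chi_x(\sigma)=\frac1\ell\sum_b\omega(b-x)\,\overline{J_b(\sigma)}, \tag{5}
$$
where $b$ runs over the vertices of the same colour as $x$. The corrected position of a defect at $x$ is $Y=x+\chi_x$. Note that $|\chi_x|\le CR^2=C\sqrt r$.

A *marking* $X$ specifies $n$ black and $n$ white vertices at mutual distances at least $r/4$, together with two consecutive edges at each of them. Let $\Omega_X$ be the set of states that have exactly these defects and contain the marked edges in $M$. Every state in $\Omega_{n,r/4}$ belongs to some $\Omega_X$. Section IV proves that
$$
|\Omega_X|\le CZr^{-2n}, \tag{6}
$$
$$
|\Omega_{n,r}|\ge cZL^2r^{2n-2}, \tag{7}
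$$
$$
|\Omega_m|\le Z\,(CL^4)^m\qquad(m\ge1), \tag{8}
$$
$$
\sum_{\sigma\in\Omega_X}\big|\delta+\chi_{x+\delta}(\sigma)-\chi_x(\sigma)\big|^2\le\frac{CZr^{-2n}}{\ln r}. \tag{9}
$$
The constant in (8) is independent of $m$. In (9), $x$ is any defect of $X$ and $\delta$ is any bounded translation of its sublattice. This last estimate says that the corrector almost cancels a hop.

Let $\Psi$ be zero on $[0,1/2]$, one on $[3/4,\infty)$, and linear in between. On $\Omega_n$ define
$$
f=\Psi\Big(\frac1r\min_{i\ne j}\mathrm{dist}(Y_i,Y_j)\Big),\qquad
\mathcal E(f)=\frac12\sum_{\sigma,\sigma'\in\Omega_n}\Gamma(\sigma,\sigma')\,[f(\sigma')-f(\sigma)]^2 .
$$
For large $r$ we have $f=0$ when $D\le2r/5$, and $f=1$ when $D\ge4r/5$. A move that lowers the energy needs two defects within a bounded distance, so it can start only where $f=0$.

A move that contributes to $\mathcal E(f)$ starts from a state with $r/4\le D\le r$ and touches at most one defect. It satisfies $|\Delta f|^2\le Cr^{-2}\sum_i|\Delta Y_i|^2$. There are two cases.

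*The move touches no defect.* All degrees in $M$ are then unchanged. Let $\nu_e$ be the indicator that $M$ contains the edge $e$, with black end $b_e$ and white end $w_e$. Since $\Delta\nu_e$ sums to zero at each vertex,
$$
\sum_{b\ \rm black}\Delta J_b=\sum_e\Delta\nu_e\,(w_e-b_e)=0,
$$
and the same holds on the white sublattice. Only the gradient of $\omega$ therefore enters $\Delta Y_i$. A move at distance $\rho$ from defect $i$ gives $|\Delta Y_i|\le C/[\ell(1+\rho)]$, and gives zero if $\rho>2R$. The sum of $|\Delta Y_i|^2$ over all these moves is at most $C\ell^{-2}\ln R\le C/\ln r$.

*The move touches the defect at $x$.* There are boundedly many such moves. Each leaves one defect of the same colour, at $x+\delta$ with $\delta$ bounded. By the choice of $\rho_1$, the modified edges enter neither $\chi_x$ nor $\chi_{x+\delta}$. Thus $\Delta Y=\delta+\chi_{x+\delta}(\sigma)-\chi_x(\sigma)$, and the other corrected positions do not change.

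There are at most $Cr^2L^{4n-2}$ markings with $D\le r$. Using (6) in the first case and (9) in the second, we obtain
$$
\mathcal E(f)\le\frac{CZL^{4n-2}r^{-2n}}{\ln r}. \tag{10}
$$

### C. First passage time

To prove (3), suppress the moves that lower the energy. The resulting chain on $\Omega_n$ preserves the counting measure, and agrees with the true dynamics until it enters the set $\{f=0\}$. Let $h(\sigma)$ be the probability that it reaches this set before $\Omega_{n,r}$.

Suppose a trajectory starts in $\Omega_{n,r}$ and enters $\{f=0\}$ by time $t$. Then during $[0,t]$ it makes a jump out of $\Omega_{n,r}$ after which it reaches $\{f=0\}$ without returning. Summed over all starting points in $\Omega_n$, the mean number of such jumps is
$$
t\sum_{\sigma\in\Omega_{n,r}}\sum_{\sigma'}\Gamma(\sigma,\sigma')h(\sigma')=t\,\mathcal E(h)\le t\,\mathcal E(f).
$$
The equality holds because $h$ is harmonic outside the two sets. The inequality is Dirichlet's principle, since $h=1-f$ on both sets. Hence $\mathrm{Prob}(t_r\le t)\le t\,\mathcal E(f)/|\Omega_{n,r}|$, and (7) and (10) give (3).

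To prove (2), take $n=1$ and $r=\varepsilon L$. Let $\Lambda$ be the generator restricted to $\Omega_1$, with the annihilation rates kept on the diagonal. This matrix is symmetric. As $f$ vanishes wherever annihilation is possible, $-(f,\Lambda f)=\mathcal E(f)$.

Each state has initial probability $2^{-L^2}$, and $0\le f\le1$. Jensen's inequality for the spectral measure of $f$ gives
$$
\mathrm{Prob}(t_r>t)\ge2^{-L^2}(f,e^{t\Lambda}f)\ge2^{-L^2}(f,f)\,e^{-t\mathcal E(f)/(f,f)} .
$$
By (7) and (10), $(f,f)\ge cZL^2$ and $\mathcal E(f)\le CZ/\ln L$. This proves (2).

### D. Positive temperature

We keep $n=1$ and $r=\varepsilon L$, and put $f=0$ on $\Omega_0$. The fluxes through two horizontal lines agree if the strip between them holds equally many black and white defects. We can therefore extend $\Phi$ to states in $\Omega_1$ with $D\le r$, using any line that misses the short segment between the defects. A move among these states and the ground states preserves $\Phi$, because the line can be chosen far from both the move and the defects.

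Define $F=\mathbf 1_{\{\Phi=\Phi_0\}}(1-f)$ on these states, and $F=0$ on all others. Let $\pi$ be the Gibbs distribution. By (1) and (8),
$$
\pi(\Omega_m)\le C\,(CL^4e^{-4K})^m .
$$
Since $e^{-4K}\le L^{-12}$, we have $\pi(\Omega_0)\to1$, and hence $\mathrm{Var}_\pi F\ge c$.

The function $F$ is unchanged by moves within $\Omega_0$ and by moves between $\Omega_0$ and $\Omega_1$. Within $\Omega_1$ we have $|\Delta F|\le|\Delta f|$. The states with $m\ge2$ have total probability at most $CL^8e^{-8K}$, and each is left at a rate at most $CL^2$. The Dirichlet form of $F$ with respect to $\pi$ is thus at most
$$
Ce^{-4K}\frac{\mathcal E(f)}{Z}+CL^{10}e^{-8K}\le\frac{Ce^{-4K}}{\ln L}.
$$
The variational principle for the spectral gap gives (4).

## IV. Dimer correlations in the presence of defects

### A. Green functions

For neighbouring black and white vertices put $A(b,w)=w-b$, and put $A=0$ otherwise. This is a Kasteleyn matrix: its alternating product around a face of length $2k$ is $(-1)^{k+1}$. The $p$ unit vectors $a=w-b$ at a black vertex satisfy $\sum a=\sum a^2=0$.

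Since the alternating products are $\pm1$, there are phases $\zeta$ on the vertices with $\zeta_b\zeta_w=\bar a^2$ on every edge. They have the form $\zeta_w\propto e^{iQ\cdot w}$ and $\zeta_b\propto e^{-iQ\cdot b}$, and they are periodic on our torus. The symbol of $A$ is $P(k)=\sum_a a\,e^{ik\cdot a}$. It has exactly two zeros, $0$ and $Q$, and $|P|$ is comparable to the distance from them.

On the infinite lattice, the inverse $G(w,b)$ is the Brillouin-zone average of $e^{ik\cdot(w-b)}/P(k)$. By rotation symmetry, $A(b,w)G(w,b)=1/p$ on each edge. Its asymptotic form is [14]
$$
G(w,b)=\kappa\left[\frac1{w-b}+\frac{\zeta_w\zeta_b}{\bar w-\bar b}\right]+O(|w-b|^{-2}),\qquad \kappa=\frac{v_0}{\pi p}. \tag{11}
$$
Here $v_0$ is the area per black vertex. The normalisation follows from $P(k)\simeq ip(k_1+ik_2)/2$, which is the symbol of $p\,\bar\partial$.

On the torus we use four matrices $A_\theta$, with $\theta\in\{0,1\}^2$, in which the edges crossing cut $j$ carry a factor $(-1)^{\theta_j}$. Clearly $|\det A_\theta|\le Z$. For $\theta\ne0$, the allowed wave vectors stay at distance at least $c/L$ from the zeros of $P$. For $\theta=0$, two Fourier eigenvalues vanish. We replace both by $s/L$, with $|s|=1$, and call the result $A_{0,s}$. A minor of $A_{0,s}$ is a polynomial in $s$, so its average over $s$ is the corresponding minor of $A_0$.

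Let $\tilde G$ be the inverse of $A_{0,s}$, or of $A_\theta$ with $\theta\ne0$. It has three properties:

1. $|\tilde G(w,b)|\le C/\mathrm{dist}(w,b)$.
2. $\tilde G=G+O(1/L)$ within any disc of radius $L/10$ that avoids the cuts.
3. If $x$ is far from the cuts and $\mathrm{dist}(b,x)\ge r/5$, then for $|w-x|\le3R$,
$$
\tilde G(w,b)=\alpha_b+\beta_b\zeta_w+O(R/r^2),
$$
where $\alpha_b$ and $\beta_b$ do not depend on $w$.

To prove them, split $1/P$ by a smooth partition of unity. The part away from the zeros has a rapidly decaying transform. For dyadic $\lambda\le cL$, consider the piece at distance of order $1/\lambda$ from one zero. Its transform is $g_\lambda(w-b)$ or $\zeta_w\zeta_b\,g_\lambda(w-b)$, and integration by parts gives
$$
|\nabla^jg_\lambda(z)|\le C\lambda^{-1-j}(1+|z|/\lambda)^{-4},\qquad j=0,1 .
$$
These bounds sum to $O(|z|^{-1-j})$. By Poisson summation, the contribution of a piece to $\tilde G$ is a sum over its periodic images, with phases. The images at distance at least $cL$ contribute $O(L^{-1-j})$ in total.

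The remainder lies within $O(1/L)$ of the zeros and contributes $O(1/L)$ to $G$. On the torus it consists of boundedly many modes, each of size $O(1/L)$. Apart from a possible factor $\zeta_w\zeta_b$, each has gradient $O(L^{-2})$. Properties 1–3 follow. The same argument applies to any shift of the grid of wave vectors, provided the points within $c/L$ of the zeros are omitted.

We also need
$$
|\det A_{0,s}|\le CZ. \tag{12}
$$
Shift the grid continuously by half a spacing, from that of $A_0$ to that of $A_{(1,0)}$. Let $\Pi$ be the product of $P$ over all grid points except the two that start at the zeros. Let $G'$ be the Green function with those two modes omitted. With $N$ black vertices, the gradient with respect to the shift is
$$
\nabla\ln\Pi=iN\sum_a\vec a\;a\,G'(b+a,b).
$$
This is $O(L)$, because $aG'(b+a,b)=1/p+O(1/L)$ and $\sum\vec a=0$. The shift has length $O(1/L)$, so $|\Pi|$ changes by a bounded factor. Initially $|\Pi|=L^2|\det A_{0,s}|$, and finally $|\Pi|\le CL^2|\det A_{(1,0)}|$. This proves (12).

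### B. Number of states

Remove a set $U$ of vertices, with black part $U_b$ and white part $U_w$ of equal size. Suppose $U$ is a union of disjoint groups of even size, each of which is either connected or a pair of vertices on one face.

Kasteleyn's argument [13] applies to the remaining graph. Two coverings with the same parities across the cuts differ along loops that bound a union of faces. A loop of length $2k$ contributes $(-1)^{k+1}$ times its alternating product to their relative sign in the determinant. Multiplying the face conditions and using Euler's formula shows that the relative sign is $(-1)^{N_{\rm in}}$, where $N_{\rm in}$ is the number of enclosed vertices. These vertices form whole dimers and whole groups, so $N_{\rm in}$ is even.

The number of coverings with parities $\gamma\in\{0,1\}^2$ is therefore, up to a phase, $\frac14\sum_\theta(-1)^{\theta\cdot\gamma}\det A_\theta^U$. The superscript means that the rows and columns in $U$ are deleted. To require an edge $e$, we apply $A(e)\,\partial/\partial A(e)$.

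For a marking $X$, let $U$ consist of the outer ends of the marked edges. Deleting the marked edges from $M$ maps $\Omega_X$ two-to-one onto one parity class of coverings of the remaining graph. Take distinct edges $e_1,\dots,e_k$ that avoid $U$ and the cuts. Jacobi's identity for complementary minors gives
$$
\sum_{\sigma\in\Omega_X}\nu_{e_1}\cdots\nu_{e_k}
=\mathcal L\Big\{\prod_jA(e_j)\,\det\tilde G\big[(U_w,w_{e_1},\dots,w_{e_k}),(U_b,b_{e_1},\dots,b_{e_k})\big]\Big\}. \tag{13}
$$
Here $\mathcal L$ is a linear combination of the three terms with $\theta\ne0$ and an average over $s$. Its coefficients do not depend on the chosen edges. By (12), their moduli have total at most $CZ$. If no marked edge crosses a cut, the parities are those of the ground states, so $|\mathcal L\{1\}|=|\Omega_0|$.

For $k=0$ the matrix in (13) has order $2n$ and entries $O(1/r)$. This proves (6).

To prove (7), place one defect in each of $2n$ discs of radius $r$, whose centres lie on a line at spacing $3r$. Denote the black defects by $x_i$ and the white ones by $y_j$. For small $\varepsilon$ we can choose the cuts so that property 2 applies.

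The two removed neighbours of a defect have different values of $\zeta$, since consecutive edges have different $a^2$. Insert (11), replacing the position of each removed vertex by that of its defect. Invertible $2\times2$ row and column operations then turn the leading matrix into two diagonal blocks, $1/(x_i-y_j)$ and its complex conjugate. Hence
$$
\det\tilde G[U_w,U_b]=c_X\Big|\det\frac1{x_i-y_j}\Big|^2+O\Big(r^{-2n}\Big[\frac1r+\frac rL\Big]\Big),
$$
where $c_X$ is independent of $\theta$ and $s$, and $|c_X|\ge c$.

All the distances are comparable to $r$, so by Cauchy's determinant formula the first term has modulus at least $cr^{-2n}$. For large $r_0$ and small $\varepsilon$, Eqs. (1) and (13) give $|\Omega_X|\ge cZr^{-2n}$. Allowing translations of the discs, there are at least $cL^2r^{4n-2}$ such sets of positions. This proves (7).

To prove (8), specify the $2m$ defects and their edges. There are at most $(CL^2)^{2m}/(m!)^2$ choices. Let $U$ be the vertex set of the components of $M$ that contain defects, so that $|U|\le8m$. Each component has an even number of vertices, because all its degrees are odd. The determinant formula therefore applies, with a minor of $\tilde G$ of order at most $4m$. Hadamard's inequality bounds that minor by $(Cm)^{2m}$, and (8) follows.

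### C. Field around a defect

It remains to prove (9). The argument applies to any parity class, and a point reflection exchanges the colours. We may thus take the defect to be black, put it at $x=0$, and choose the cuts far from it.

Let $w_1,w_2$ be its removed neighbours. Define bounded coefficients $\mu_1(w),\mu_2(w)$ by
$$
\mu_1+\mu_2=1,\qquad \mu_1\zeta_{w_1}+\mu_2\zeta_{w_2}=\zeta_w .
$$
Consider (13) for one or two edges with $|b_e|\le2R$. From each row $w_e$, subtract $\mu_1(w_e)$ times row $w_1$ and $\mu_2(w_e)$ times row $w_2$. By property 3, the new entries in the columns $U_b$ are $O(R/r^2)$. By property 2, the new entries in the other columns are $G_0+O(1/L)$, where $G_0=G+V$ and
$$
V(w,b)=-\sum_{j=1}^2\mu_j(w)\,G(w_j,b)=\kappa\left[\frac1b+\frac{\zeta_w\zeta_b}{\bar b}\right]+O(|b|^{-2}). \tag{14}
$$
The remaining entries in the $2n$ columns $U_b$ are $O(1/r)$, and all entries are bounded. Setting the entries of size $O(R/r^2)$ to zero makes the matrix block triangular. For $F=\nu_e$ or $F=\nu_e\nu_{e'}$, we obtain
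$$
\sum_{\sigma\in\Omega_X}F=|\Omega_X|\,\langle F\rangle_0+O(ZRr^{-2n-1}). \tag{15}
$$
The linear functional $\langle\cdot\rangle_0$ is defined by $\langle1\rangle_0=1$, $\langle\nu_e\rangle_0=A(e)G_0(w_e,b_e)$ and, for $e\ne e'$,
$$
\langle\nu_e\nu_{e'}\rangle_0-\langle\nu_e\rangle_0\langle\nu_{e'}\rangle_0
=-A(e)A(e')\,G_0(w_e,b_{e'})\,G_0(w_{e'},b_e). \tag{16}
$$

We apply this to
$$
S=\ell\,(\chi_\delta-\chi_0)=\sum_bu(b)\,\bar J_b,\qquad u(z)=\omega(z-\delta)-\omega(z).
$$
The function $u$ is supported in $\rho_1/2\le|z|\le2R$. It satisfies $|u|\le C/|z|$ and $|\nabla u|\le C/|z|^2$.

*Mean.* For the edge from $b$ to $b+a$, Eq. (14) gives
$$
\langle\nu_e\rangle_0=\frac1p+\kappa\Big(\frac ab+\frac{\bar a}{\bar b}\Big)+O(|b|^{-2}),
\qquad\text{so}\qquad
\langle\bar J_b\rangle_0=\frac{v_0}{\pi b}+O(|b|^{-2}).
$$
In $\langle S\rangle_0$, this error and the error of replacing the sum by an integral are both bounded by $C\sum_b|b|^{-3}$. Therefore
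$$
\begin{aligned}
\langle S\rangle_0&=\frac1\pi\int\omega(z)\Big[\frac1{z+\delta}-\frac1z\Big]d^2z+O(1)\\
&=-\frac\delta\pi\int\frac{\varphi(|z|)}{|z|^2}\,d^2z+O(1)=-\ell\delta+O(1).
\end{aligned} \tag{17}
$$
In the same way, $\langle\bar S\rangle_0=-\ell\bar\delta+O(1)$.

*Variance.* Decompose $u$ smoothly into $O(\ell)$ dyadic pieces $u_\lambda$. Each is supported in $\lambda/2\le|z|\le2\lambda$, with $|u_\lambda|\le C/\lambda$ and $|\nabla u_\lambda|\le C/\lambda^2$. We bound the contribution of two pieces with $\lambda\le\lambda'$.

First let $\lambda'\ge16\lambda$, with $e$ in the inner annulus and $e'$ in the outer one. The leading terms of (11) and (14) cancel in $G_0(w_e,b_{e'})$, leaving $O(\lambda/\lambda'^2)$. The other factor in (16) is $O(1/\lambda)$. Since $\sum_b|u_\lambda(b)|\le C\lambda$, this pair of pieces contributes $O(\lambda/\lambda')$.

Now let $\lambda'<16\lambda$. The terms with $b_e=b_{e'}$ contribute $O(1)$. So do the terms of (16) containing $V$, because $|V|\le C/\lambda$ and $|G(w,b)|\le C/|w-b|$.

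For the product of two factors $G$, fix the directions of the two edges and put $z=b_e-b_{e'}$. By (11), the product is a linear combination of
$$
z^{-2},\qquad \bar z^{-2},\qquad e^{\pm iQ\cdot z}|z|^{-2},
$$
up to $O(|z|^{-3})$. Its sum over any lattice disc $0<|z|\le C\lambda$ is bounded. Indeed, the first two terms sum to zero by rotation symmetry. The oscillating sums are bounded by summation by parts, since $e^{iQ\cdot z}$ is not constant on the sublattice.

Take the disc large enough to contain every contributing $z$. Replacing $u_{\lambda'}(b_{e'})$ by $u_{\lambda'}(b_e)$ in it costs at most
$$
C\sum_b|u_\lambda(b)|\sum_{0<|z|\le C\lambda}\frac{1}{\lambda^2|z|}=O(1).
$$
What remains is at most $C\sum_b|u_\lambda(b)u_{\lambda'}(b)|=O(1)$.

Summing over all pairs of pieces gives a variance $O(\ell)$. Together with (17), this yields
$$
\big\langle|S+\ell\delta|^2\big\rangle_0=O(\ell).
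$$

Finally, $|S+\ell\delta|^2$ is a quadratic polynomial in the $\nu_e$, and the moduli of its coefficients sum to $O(R^2)$. The errors in (15) thus add up to $O(ZR^3r^{-2n-1})$, which is $O(Zr^{-2n})$ since $R=r^{1/4}$. Using (6), we conclude that
$$
\sum_{\sigma\in\Omega_X}|S+\ell\delta|^2\le C\ell Zr^{-2n}.
$$
Division by $\ell^2$ gives (9), and completes the proof of (2)–(4).

## V. Discussion

We have shown that the longest time scale of the zero-temperature quench, in both the ATIM and the FFIM, exceeds the diffusive scale $L^2$ by at least a factor of order $\ln L$. The bound has the order indicated by the simulations of Ref. [8], so the observed excess over $L^2$ cannot disappear at larger sizes. It also cannot be removed by local cluster moves that respect detailed balance. The logarithm comes from Eq. (5): each of the order $\ln r$ annuli around a defect gives a nearly independent reading of its position, and all of them must rearrange when it travels.

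The correlation length of both models is $\xi\sim e^{2K}$ [17]. Taking $L$ close to $e^{K/3}$ in (4) gives
$$
\sup_L t_{\rm rel}(L,K)\ge c\,\xi^2\ln\xi .
$$
Thus no upper bound of order $\xi^2$ holds uniformly in the system size. The slow mode here is the flux around a finite torus, and we have not proved the corresponding bound on the infinite lattice.

Three parts of the picture in Ref. [8] remain unproved.

- We have no matching upper bound, so our results alone do not exclude an exponent $z>2$ such as that of Ref. [6].
- For independent initial spins we bound the tail constant $\tau(L)$, but not the mean $\langle t_r\rangle$. The bound on the mean would follow from (3) if, with probability bounded away from zero, the quench entered some $\Omega_{n,\varepsilon L}$ with a conditional distribution at most a constant times the uniform one.
- In a reduced field $H\ne0$ the allowed flips are unchanged, so Sec. III A still applies. The determinant formulas do not, and an extension to the Kosterlitz–Thouless point would need a different proof of the static estimates.
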